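\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rec}[equation]{Recollection}

\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\kos}{kos}
\DeclareMathOperator{\rmH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\trdeg}{trdeg}
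\newcommand{\cB}{\mathscr{B}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\Dperf}{\Der^{\mathrm{perf}}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\hu}{\hat{\unit}}
\newcommand{\hTY}{\cT^{\wedge}_Y}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\kk}{\Bbbk}

\title{Perfect complexes and completion along Thomason subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a Thomason subset of the spectrum of a commutative ring~$R$. We ask when the dualizable objects in the derived category of $Y$-complete complexes are the perfect complexes over the completion of~$R$ along~$Y$. Balmer and Sanders gave the answer for $Y$ closed with quasi-compact complement. We give a necessary and sufficient criterion for every countable union of such subsets, over any ring, and for every Thomason subset when $R$ is essentially of finite type over a field. In the latter case the answer is positive exactly when $Y$ is a countable union of closed subsets, one of which contains all the closed points of~$Y$.
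\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a commutative ring and let $Y\subseteq\Spec(R)$ be a Thomason subset. This means that $Y$ is a union of closed subsets~$V(I)$ with $I$ finitely generated, which we call \emph{closed Thomason subsets}. Write $\cI(Y)$ for the set of finitely generated ideals~$I$ such that $V(I)\subseteq Y$. The completion of~$R$ along~$Y$ is the ring
\[
\hat R_Y:=\lim_{I\in\cI(Y)}R/I .
\]
For $Y=V(I)$ this is the $I$-adic completion.

Tensor-triangular geometry attaches a second completion to the same data. It is the tt-category $\Der(R)^\wedge_Y$ of $Y$-complete complexes, whose unit~$\hu_Y$ is the derived completion of~$R$. Its subcategory $(\Der(R)^\wedge_Y)^d$ of dualizable objects serves as the completion of the category $\Dperf(R)$ of perfect complexes in \cite{NPR,BS25,HN}, where $Y$ need not be closed. To compare the two constructions is to ask for a tt-equivalence making the following diagram commute:
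\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix@R=1.2em{
& \Dperf(R) \ar[ld]_-{(-)^\wedge_Y} \ar[rd]^-{\hat R_Y\otimes-}\\
(\Der(R)^\wedge_Y)^d \ar[rr]^-{\cong} && \Dperf(\hat R_Y).
}}
\end{equation}
A weaker question, raised for general tt-categories in \cite[Remark~5.4]{BS}, is whether the dualizable objects form the thick subcategory $\thick(\hu_Y)$ generated by the unit. That subcategory consists of the perfect modules over the derived ring~$\hu_Y$.

Both questions are settled for closed Thomason subsets. Benson, Iyengar, Krause and Pevtsova~\cite{BIKP23} treated the closed point of a noetherian local ring. Balmer and Sanders \cite[Theorem~5.1]{BS} proved that the equivalence~\eqref{eq:diagram} exists if and only if $Y$ is \emph{Koszul-complete}, meaning that Koszul complexes supported on~$Y$ have the same homology over~$R$ and over~$\hat R_Y$. The weaker question always has a positive answer for such~$Y$, by a theorem of Naumann and Pol on connective ring spectra \cite[Theorem~11.3]{NP}. Generation theorems for other tt-categories, again along a closed subset or at a point, are proved in \cite{BIKP24} and by Maillard and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{MS}.

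We are not aware of an earlier criterion for subsets that are not closed. Two properties govern the answer, and closed Thomason subsets have both.

\begin{Def}\label{Def:anchored}
The Thomason subset $Y$ is \emph{of countable type} if it is a countable union of closed Thomason subsets. It is \emph{anchored} if some closed Thomason subset $Z\subseteq Y$ contains all the closed points of~$Y$. We call such a~$Z$ an \emph{anchor}.
\end{Def}

If $R$ is countable then every~$Y$ is of countable type. If $R$ is semi-local then every~$Y$ is anchored. Our first result contains the theorem of Balmer and Sanders as the case where $Y$ is a closed Thomason subset.

\begin{Thm}[Theorems~\ref{Thm:generation} and~\ref{Thm:main}]\label{Thm:intro-1}
Let $R$ be any commutative ring and let $Y$ be of countable type. Then $(\Der(R)^\wedge_Y)^d=\thick(\hu_Y)$ if and only if $Y$ is anchored. Moreover the following are equivalent:
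\begin{enumerate}[\rm(i)]
\item The subset $Y$ is anchored and Koszul-complete.
\item There is a tt-equivalence making~\eqref{eq:diagram} commute.
\item The subset $Y$ is anchored and $\hu_Y\cong\hat R_Y$ as ring objects in~$\Der(R)$.
\end{enumerate}
Koszul-completeness is automatic when $R$ is noetherian.
\end{Thm}

When $Y$ is of countable type but not anchored, we can still say exactly which dualizable objects belong to~$\thick(\hu_Y)$. They are those whose reductions modulo the ideals $I\in\cI(Y)$ have uniformly bounded size (Theorem~\ref{Thm:bounded}).

One might take countability for a technical convenience. For the rings of algebraic geometry it turns out to be necessary, and we obtain an answer with no hypothesis on~$Y$. Recall that a ring is \emph{essentially of finite type} over a field if it is a localization of a finitely generated algebra.

\begin{Thm}[Corollary~\ref{Cor:noeth}]\label{Thm:intro-2}
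Let $R$ be essentially of finite type over a field and let $Y$ be any Thomason subset. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item The subset $Y$ is anchored and of countable type.
\item There is a tt-equivalence making~\eqref{eq:diagram} commute.
\item We have $(\Der(R)^\wedge_Y)^d=\thick(\hu_Y)$.
\end{enumerate}
\end{Thm}

For instance, let $R=\kk[x,y]_{(x,y)}$ and let $Y$ be the complement of the generic point. Then \eqref{eq:diagram} exists if and only if the field~$\kk$ is countable. For $\kk=\mathbb C$ the formal curve $y=e^x-1$ defines a dualizable object that cannot be built from the unit. This sensitivity to cardinality recalls Gruson's work~\cite{Gruson} on $\mathrm{Ext}^*_R(\Frac R,R)$ for polynomial rings.

We do not obtain a criterion for arbitrary~$Y$ over an arbitrary ring. We do show that no such criterion can be topological, even for regular local rings, and that neither condition of Definition~\ref{Def:anchored} is necessary in that generality. See Examples~\ref{Exa:complete} and~\ref{Exa:boolean}.

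Let us comment on the proofs. The positive part of Theorem~\ref{Thm:intro-1} is an induction on homological amplitude, as in~\cite[\S\,4]{BS}. It is also related to the passage to the limit for perfect complexes along nilpotent thickenings \cite[Tag~0CQG]{Stacks}. Our towers are not nilpotent, and in Theorem~\ref{Thm:bounded} even Nakayama's Lemma is unavailable, so generators are lifted by elementary matrix operations instead. The necessity of countability in Theorem~\ref{Thm:intro-2} requires different tools. Its main ingredient is an algebraicity theorem of Hartogs type (Proposition~\ref{Prop:Hartogs}), which we prove with valuations.

Section~\ref{sec:tt} recalls tt-completion and explains why an anchor is needed. Section~\ref{sec:Koszul} computes completions of countable type by means of Koszul complexes. Sections~\ref{sec:countable} and~\ref{sec:uncountable} study dualizable objects in the countable and uncountable cases. The main results are assembled in Section~\ref{sec:main}.

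\section{Tensor-triangular completion}\label{sec:tt}

Throughout, $R$ is a commutative ring, $\cT=\Der(R)$, and $Y\subseteq\Spec(R)$ is a Thomason subset. We write $\otimes$ for the derived tensor product and $[-,-]$ for the internal hom. Complexes are indexed homologically. We call $t$ \emph{connective} if $\rmH_i(t)=0$ for all~$i<0$.

\begin{Rec}\label{Rec:completion}
We refer to \cite{BF} and \cite[\S\,2]{BS}. The category $\cT^c_Y$ of perfect complexes supported on~$Y$ is generated, as a thick subcategory, by the Koszul complexes $\kos(\underline s)$ with $V(\underline s)\subseteq Y$; see~\cite{Thomason}. The localizing subcategory~$\cT_Y$ that it generates consists of all complexes supported on~$Y$, and has $\cT^c_Y$ as its compact objects. The orthogonal $\cT_Y^\perp$ consists of the objects~$t$ with $c\otimes t=0$ for all $c\in\cT^c_Y$. There is an exact triangle
\[
\ee_Y\to\unit\to\ff_Y\to\Sigma\ee_Y
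\]
characterized by $\ee_Y\in\cT_Y$ and $\ff_Y\in\cT_Y^\perp$.

The completion of~$t$ is $\hat t_Y=[\ee_Y,t]$. An object $t$ is \emph{$Y$-complete} if $t\cong\hat t_Y$, or equivalently if $[\ff_Y,t]=0$. Objects of $\cT^c_Y$ are $Y$-complete. The $Y$-complete objects form a tt-category~$\hTY$, whose tensor product we denote by~$\hat\otimes$. The functors $(-)^\wedge_Y$ and $\ee_Y\otimes-$ identify the quotient $\cT/\cT_Y^\perp$ with~$\hTY$ and with~$\cT_Y$, respectively, as tt-categories. For $u\in\cT_Y$ we have $u\otimes t\cong u\otimes\hat t_Y$, and for $t\in\hTY$ we have $\Hom(\hu_Y,t)=\rmH_0(t)$.
\end{Rec}

\begin{Not}\label{Not:base-change}
Let $R\to S$ be a ring homomorphism and let $Y'$ be the preimage of~$Y$ in $\Spec(S)$. Then $S\otimes\ee_Y\cong\ee_{Y'}$. For every Thomason subset $W\subseteq Y'$, the functor $t\mapsto(S\otimes t)^\wedge_W$ therefore kills $\cT_Y^\perp$ and induces a tt-functor $\hTY\to\Der(S)^\wedge_W$. In particular, for $I\in\cI(Y)$ and for a closed point $\gm\in Y$, we have tt-functors
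\[
t\mapsto t/I:=(R/I)\otimes t\qquad\text{and}\qquad t\mapsto t(\gm):=(R/\gm)\otimes t
\]
from $\hTY$ to $\Der(R/I)$ and to $\Der(R/\gm)$. If $d\in\hTY$ is dualizable then $d/I$ is perfect.

We say that $d$ has \emph{amplitude in $[a,b]$} if $\rmH_i(d(\gm))=0$ for all closed points $\gm\in Y$ and all $i\notin[a,b]$. The objects of finite amplitude form a thick subcategory of~$\hTY$ containing~$\hu_Y$.
\end{Not}

The next criterion is standard; compare \cite[\S\,2.2]{MS}.

\begin{Lem}\label{Lem:dualizable}
Let $t\in\cT$. Then $\hat t_Y$ is dualizable in~$\hTY$ if and only if $c\otimes t$ is perfect for every $c\in\cT^c_Y$.
\end{Lem}

\begin{proof}
We work in $\cT_Y$, with $d=\ee_Y\otimes t$. The product of a compact object and a dualizable object is compact, which gives one direction. Conversely, the internal hom of $\cT_Y$ is $\ee_Y\otimes[-,-]$. So we must show that for $x\in\cT_Y$ the map $[d,\ee_Y]\otimes x\to[d,x]$ becomes invertible after tensoring with each $c\in\cT^c_Y$. It then reads $[c^\vee\otimes d,\ee_Y]\otimes x\to[c^\vee\otimes d,x]$. This is invertible because $c^\vee\otimes d\cong c^\vee\otimes t$ is perfect and $\ee_Y\otimes x\cong x$.
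\end{proof}

\begin{Rem}\label{Rem:compact}
Closed Thomason subsets are open and compact in the constructible topology. So if $Y$ is an increasing union of closed Thomason subsets~$Z_n$, then every $V(I)$ with $I\in\cI(Y)$ is contained in some~$Z_n$.
\end{Rem}

\begin{Prop}\label{Prop:no-anchor}
Suppose that $Y$ is of countable type, or that $R$ is essentially of finite type over a field. If $Y$ is not anchored, then $\hTY$ contains a dualizable object which is not of finite amplitude, and hence is not in $\thick(\hu_Y)$.
\end{Prop}

\begin{proof}
It suffices to find proper ideals $J_0,J_1,\ldots$ in $\cI(Y)$ such that every $V(I)$ with $I\in\cI(Y)$ meets only finitely many of the~$V(J_n)$. Indeed, let $c_n$ be a Koszul complex on generators of~$J_n$ and put $t=\coprod_n\Sigma^nc_n$. For $c\in\cT^c_Y$ almost all the $c\otimes c_n$ vanish, so $\hat t_Y$ is dualizable by Lemma~\ref{Lem:dualizable}. But $\rmH_n(t(\gm))\neq0$ for every maximal ideal $\gm\supseteq J_n$.

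Suppose first that $Y$ is the increasing union of subsets $V(I_n)$ with $I_n\in\cI(Y)$. Choose a closed point $\gm_n\in Y$ outside~$V(I_n)$. Choose $J\in\cI(Y)$ contained in~$\gm_n$, and $a\in\gm_n$ congruent to~$1$ modulo~$I_n$. Put $J_n=J+(a)$. Then $V(J_n)$ is non-empty and disjoint from~$V(I_n)$, and we conclude by Remark~\ref{Rem:compact}.

Suppose now that $R$ is essentially of finite type over a field~$\kk$. The closure of the set of closed points of~$Y$ is not contained in~$Y$. It thus has an irreducible component $V(\gq)$ with $\gq\notin Y$, in which the closed points of~$Y$ are dense. The domain $R/\gq$ is a localization of a subalgebra $E=\bigcup_jE_j$, where the $E_j$ form an increasing sequence of finite-dimensional $\kk$-subspaces.

We choose closed points $\gm_n\in Y\cap V(\gq)$ inductively, viewing them as ideals of~$R/\gq$. At stage~$n$ consider the finitely many subspaces
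\[
E_j\cap\bigcap_{i\in T}\gm_i\qquad\text{for }j\le n\text{ and }T\subseteq\{0,\ldots,n-1\}.
\]
Pick a non-zero element in each of those that are non-zero. By density we can choose $\gm_n$ not containing the product of these elements. If $0\neq g\in E_j$ lies in $\gm_{n_1},\ldots,\gm_{n_r}$ with $j\le n_1<\cdots<n_r$, then intersecting $E_j$ successively with these ideals gives a strictly decreasing chain of subspaces containing~$g$. Hence $r<\dim E_j$. So every non-zero element of~$E$ lies in only finitely many~$\gm_n$. For $I\in\cI(Y)$ we have $I\not\subseteq\gq$, so $I\cdot(R/\gq)$ contains such an element. We can thus take $J_n=\gm_n$.
\end{proof}

\section{Ring completion and Koszul complexes}\label{sec:Koszul}

In this section $Y$ is of countable type. Completions of noetherian rings along filtrations like the one below are studied by Heinzer, Rotthaus and Wiegand~\cite{HRW}.

\begin{Not}\label{Not:tower}
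Write $Y=\bigcup_{n\geq0}V(J_n)$ with $J_n$ finitely generated, and put
\[
I_0=J_0\qquad\text{and}\qquad I_{n+1}=I_n^2\,J_{n+1}.
\]
By Remark~\ref{Rem:compact}, every $I\in\cI(Y)$ contains a power of some product $J_0\cdots J_m$, and therefore contains $I_n$ for $n$ large. In particular $\hat R_Y=\lim_nR/I_n$.

Choose a finite free module $F_n$ and a map $\sigma_n\colon F_n\to R$ with image~$I_n$. Let $k_n=\bigwedge^\bullet F_n$ be the associated Koszul complex. Since $I_{n+1}\subseteq I_n^2$, there is a map $F_{n+1}\to F_n$ compatible with $\sigma_{n+1}$ and~$\sigma_n$ \emph{whose image lies in~$I_nF_n$}. Its exterior powers form a chain map $q_n\colon k_{n+1}\to k_n$. The maps $q_n$ commute with the inclusions $R\to k_n$ in degree zero.
\end{Not}

\begin{Prop}\label{Prop:eY}
The duals of the maps $R\to k_n$ induce an isomorphism $\hocolim_nk_n^\vee\cong\ee_Y$ over~$\unit$.
\end{Prop}

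\begin{proof}
Let $e=\hocolim_nk_n^\vee$ and let $f$ be the cone of $e\to\unit$. Clearly $e\in\cT_Y$. Let $I\in\cI(Y)$. As soon as $I_n\subseteq I$, the complex $k_n/I$ has zero differential, and $q_n/I$ is the identity in degree zero and vanishes in all other degrees. Hence $e/I\to R/I$ is an isomorphism, that is, $f/I=0$. Consequently $M\otimes f=0$ for every $R/I$-module~$M$. A Koszul complex on generators of~$I$ is bounded and its homology modules are killed by~$I$. So it kills~$f$ too. This proves $f\in\cT_Y^\perp$.
\end{proof}

\begin{Lem}\label{Lem:connective}
Let $t\in\hTY$ be such that $t/I$ is connective for all $I\in\cI(Y)$. Then $t$ is connective, the maps $\rmH_0(t/I_{n+1})\to\rmH_0(t/I_n)$ are surjective, and so is the map $\rmH_0(t)\to\lim_n\rmH_0(t/I_n)$.
\end{Lem}

\begin{proof}
For an $R/I_n$-module $M$, the complex $M\otimes t\cong M\otimes^{\mathrm L}_{R/I_n}(t/I_n)$ is connective. The homology of~$k_n$ consists of $R/I_n$-modules in finitely many non-negative degrees, and $\rmH_0(k_n)=R/I_n$. It follows that $k_n\otimes t$ is connective and that $\rmH_0(k_n\otimes t)\cong\rmH_0(t/I_n)$. By right-exactness, the latter is $\rmH_0(t/I_{n+1})\otimes_RR/I_n$. So the transition maps are surjective.

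By Proposition~\ref{Prop:eY}, the object $t\cong[\ee_Y,t]$ is the homotopy limit of the $k_n\otimes t$. This gives exact sequences
\[
0\to{\lim_n}^1\,\rmH_{i+1}(k_n\otimes t)\to\rmH_i(t)\to\lim_n\rmH_i(k_n\otimes t)\to0 .
\]
For $i<0$ both outer terms vanish, using surjectivity of the transition maps when $i=-1$. The case $i=0$ gives the last assertion.
\end{proof}

\begin{Def}\label{Def:Koszul}
We say that $Y$ is \emph{Koszul-complete} if the map $\kos(\underline s)\to\hat R_Y\otimes\kos(\underline s)$ is a quasi-isomorphism for every finite sequence $\underline s$ with $V(\underline s)\subseteq Y$. When $Y=V(\underline s)$, the single complex $\kos(\underline s)$ generates~$\cT^c_Y$, so this is the notion introduced in \cite[Definition~3.14]{BS}.
\end{Def}

\begin{Prop}\label{Prop:Koszul}
The subset $Y$ is Koszul-complete if and only if $\hu_Y\cong\hat R_Y$ as ring objects in~$\cT$. In that case, restriction of scalars is a tt-equivalence
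\[
\Dperf(\hat R_Y)\overset{\sim}\longrightarrow\thick(\hu_Y)\subseteq\hTY .
\]
It sends $\hat R_Y\otimes c$ to $\hat c_Y$, naturally in $c\in\Dperf(R)$. It also sends every perfect complex supported on the preimage $Y'\subseteq\Spec(\hat R_Y)$ of~$Y$ to a perfect complex over~$R$.
\end{Prop}

\begin{proof}
We use \cite[Theorem~2.16 and Corollary~2.20]{BS}, which allow any Thomason subset. For $\hat R=\hat R_Y$ they say the following, provided that $\hat R$ is $Y'$-complete in~$\Der(\hat R)$. There is a ring isomorphism $\hu_Y\cong\hat R$ if and only if $\hat R\otimes-$ is fully faithful on~$\cT_Y$. If so, this functor induces tt-equivalences $\cT_Y\cong\Der(\hat R)_{Y'}$ and $\hTY\cong\Der(\hat R)^\wedge_{Y'}$.

The proviso holds. Indeed $\hat R$ is the homotopy limit of the $\hat R$-modules~$R/I_n$, as the transition maps are surjective. Each of these is $Y'$-complete by adjunction, because extension of scalars along $\hat R\to R/I_n$ sends $\ff_{Y'}$ to $\ff_Y/I_n=0$.

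Full faithfulness on $\cT_Y$ means that $u\to\hat R\otimes u$ is invertible for all $u\in\cT_Y$. This can be tested on Koszul complexes, whence the first assertion. Restriction of scalars is right adjoint, hence inverse, to each of the two equivalences. The first equivalence preserves compact objects. Under the second, $\thick(\hu_Y)$ corresponds to the thick subcategory generated by the unit $\hat R$ of $\Der(\hat R)^\wedge_{Y'}$, which is $\Dperf(\hat R)$.
\end{proof}

\begin{Prop}\label{Prop:noeth}
If $R$ is noetherian then every $Y$ of countable type is Koszul-complete.
\end{Prop}

\begin{proof}
The argument is the same as for adic completion. Let $N\subseteq M$ be finitely generated modules. Every power of every~$I_n$ contains some~$I_m$, so the filtrations $I_nN$ and $N\cap I_nM$ are cofinal by the Artin--Rees Lemma. Hence $M\mapsto\lim_nM/I_nM$ is exact on finitely generated modules. It therefore agrees with $\hat R_Y\otimes_R-$ on them, and $\hat R_Y$ is flat. If $V(\underline s)\subseteq Y$, then $H=\rmH_i(\kos(\underline s))$ is finitely generated and killed by some~$I_n$. So $\rmH_i(\hat R_Y\otimes\kos(\underline s))\cong\hat R_Y\otimes_RH\cong H$.
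\end{proof}

\section{Dualizable objects in the countable case}\label{sec:countable}

We keep the assumption that $Y$ is of countable type, as well as Notation~\ref{Not:tower}. Our goal is to describe $\thick(\hu_Y)$ inside $(\hTY)^d$. We begin with a substitute for Nakayama's Lemma, modelled on Whitehead's Lemma in $K$-theory.

\begin{Lem}\label{Lem:generators}
Let $\cdots\to M_1\to M_0$ be a tower of surjections of $R$-modules, each generated by $N$ elements. Then there is a map $R^{2N}\to\lim_nM_n$ which is surjective onto every~$M_n$.
\end{Lem}

\begin{proof}
Let $x,y\colon R^N\to M$ be two surjections onto the same module. Each factors through the other. Elementary column operations thus transform the map $(x,0)\colon R^{2N}\to M$ into $(x,y)$, and then into $(0,y)$. So $(x,0)=(y,0)\circ h$ for some $h\in\GL_{2N}(R)$.

Choose surjections $x_n\colon R^N\to M_n$. Let $\pi_n\colon M_{n+1}\to M_n$ be the transition map, and choose $h_n\in\GL_{2N}(R)$ with $(x_n,0)=(\pi_nx_{n+1},0)\circ h_n$. The surjections $(x_n,0)\circ h_{n-1}\cdots h_0\colon R^{2N}\to M_n$ are compatible with the~$\pi_n$.
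\end{proof}

\begin{Rem}\label{Rem:lowest}
The lowest non-zero homology module of a perfect complex is finitely generated. Hence a perfect complex is connective as soon as its fibers at all maximal ideals are. In particular, if $d\in(\hTY)^d$ has amplitude in $[0,b]$, then $d/I$ is connective for all $I\in\cI(Y)$.
\end{Rem}

\begin{Prop}\label{Prop:key}
Let $\cB\subseteq(\hTY)^d$ be a triangulated subcategory containing~$\hu_Y$. Suppose that every $d\in\cB$ satisfies the following two conditions:
\begin{enumerate}[\rm(B1)]
\item The object $d$ has finite amplitude.
\item If $d/I$ is connective for all $I\in\cI(Y)$, then there is an integer~$N$ such that every $\rmH_0(d/I)$ is generated by $N$ elements.
\end{enumerate}
Then $\cB\subseteq\thick(\hu_Y)$.
\end{Prop}

\begin{proof}
Let $d\in\cB$. After a shift, $d$ has amplitude in $[0,b]$ for some $b\geq0$. We argue by induction on~$b$. All the $d/I$ are connective by Remark~\ref{Rem:lowest}. By (B2) and Lemmas~\ref{Lem:connective} and~\ref{Lem:generators}, there are $2N$ elements of $\rmH_0(d)$ whose images generate every $\rmH_0(d/I_n)$. They define a morphism~$g$, which we complete to an exact triangle in~$\cB$:
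\[
d'\to\hu_Y^{\oplus2N}\overset{g}\longrightarrow d\to\Sigma d'.
\]
Every closed point $\gm\in Y$ contains some~$I_n$, so $g(\gm)$ is surjective on~$\rmH_0$. The long exact sequence in homology shows that $d'$ has amplitude in $[0,\max(b-1,0)]$. If $b\geq1$, then $d'\in\thick(\hu_Y)$ by induction and we are done.

If $b=0$, then $d'$ and the dual $d^\vee$ of~$d$ in~$\hTY$ both have amplitude in $[0,0]$, and so does $d^\vee\,\hat\otimes\,d'$. This object is connective by Remark~\ref{Rem:lowest} and Lemma~\ref{Lem:connective}. Therefore
\[
\Hom(d,\Sigma d')\cong\rmH_{-1}(d^\vee\,\hat\otimes\,d')=0 .
\]
The triangle splits and $d$ is a direct summand of $\hu_Y^{\oplus2N}$.
\end{proof}

\begin{Thm}\label{Thm:bounded}
Let $Y$ be of countable type and let $d\in(\hTY)^d$. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item The object $d$ belongs to $\thick(\hu_Y)$.
\item There is an integer $N$ such that, for every $I\in\cI(Y)$, the object $d/I$ is a direct summand in $\Der(R/I)$ of a complex of free modules of total rank at most~$N$, concentrated in degrees between $-N$ and~$N$.
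\end{enumerate}
If $R$ is noetherian of finite Krull dimension, they are also equivalent to:
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{2}
\item The object $d$ has finite amplitude, and $\sum_i\dim\rmH_i(d(\gm))$ is bounded as $\gm$ runs through the closed points of~$Y$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\cB$ consist of the dualizable objects satisfying~(ii). It contains $\hu_Y$ and is closed under shifts and summands. It is also closed under cones: if $x$ and $y$ are summands of finite free complexes $F$ and~$G$, then the cone of a map $x\to y$ is a summand of the cone of $F\to x\to y\to G$. This proves (i)$\Rightarrow$(ii).

For the converse we apply Proposition~\ref{Prop:key} to~$\cB$. Condition (B1) is clear. For~(B2), let $r\colon F\to d/I$ be a split epimorphism with $F$ as in~(ii) and $d/I$ connective. The subcomplex $F_{<0}$ consists of free modules in negative degrees, so it has no non-zero map to~$d/I$. Hence $r$ factors through $F/F_{<0}$. Thus $\rmH_0(d/I)$ is a quotient of $\rmH_0(F/F_{<0})$, which is a quotient of~$F_0$.

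Clearly (ii) implies (iii). Suppose that $R$ is noetherian of dimension~$\delta$. The dualizable objects satisfying~(iii) form a triangulated subcategory for which (B1) holds. Let $\beta$ be the bound in~(iii) and suppose that $d/I$ is connective. Then the fibers $\rmH_0(d(\gm))$ of the finitely generated module $\rmH_0(d/I)$ at the maximal ideals of $R/I$ have dimension at most~$\beta$. By Forster's theorem~\cite{Forster}, this module is generated by $\beta+\delta$ elements. So (B2) holds, and (iii) implies~(i).
\end{proof}

\begin{Cor}\label{Cor:anchored}
If $Y$ is anchored and of countable type, then $(\hTY)^d=\thick(\hu_Y)$.
\end{Cor}

\begin{proof}
We apply Proposition~\ref{Prop:key} to $\cB=(\hTY)^d$. Let $V(J)$ be an anchor, with $J\in\cI(Y)$. The complexes $d(\gm)$ are all fibers of the single perfect complex~$d/J$, which gives~(B1). For (B2) we may replace $I$ by $IJ$ and so assume $I\subseteq J$. Every maximal ideal containing $I$ contains~$J$, that is, $J/I$ lies in the Jacobson radical of~$R/I$. The module $\rmH_0(d/I)$ is finitely generated and its reduction modulo~$J$ is $\rmH_0(d/J)$. By Nakayama's Lemma it needs no more generators than $\rmH_0(d/J)$ does.
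\end{proof}

\section{Dualizable objects in the uncountable case}\label{sec:uncountable}

We now consider rings essentially of finite type over a field and subsets that are not of countable type. We shall show that objects of $\thick(\hu_Y)$ cannot distinguish certain transcendental formal curves from the generic point, whereas dualizable objects can.

The first lemma is a variant of the standard construction of a t-structure from a simple object, for which see \cite[\S\,3]{KY}.

\begin{Lem}\label{Lem:simple}
Let $\cK$ be a tt-category generated by its unit as a thick subcategory. Suppose that $\Hom(\unit,\Sigma^i\unit)=0$ for all $i<0$, and put $A=\End(\unit)$. For $j=1,2$, let $L_j$ be a field and let $\phi_j\colon\cK\to\Der(L_j)$ be a tt-functor such that the induced map $A\to L_j$ is injective. Then $\phi_1$ and $\phi_2$ have the same kernel.
\end{Lem}

\begin{proof}
Both functors factor through the central localization of~$\cK$ at the non-zero elements of the domain~$A$. This localization has the same objects as~$\cK$, and its groups of morphisms are obtained by tensoring with $\Frac A$; see \cite[Theorem~3.6]{Balmer}. So we may assume that $A$ is a field.

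Every $x\in\cK$ is a summand of an object of the triangulated subcategory generated by~$\unit$. Hence $x\oplus\Sigma x$, being the cone of an idempotent endomorphism of that object, lies in this subcategory. Replacing $x$ by $x\oplus\Sigma x$, we may assume that $x$ is an iterated extension
\[
x\in\Sigma^{n_1}\unit*\cdots*\Sigma^{n_r}\unit .
\]
If $a<b$, an object of $\Sigma^a\unit*\Sigma^b\unit$ is the fiber of a map $\Sigma^b\unit\to\Sigma^{a+1}\unit$, and such a map is zero or invertible. So this object is either $\Sigma^b\unit\oplus\Sigma^a\unit$ or zero. As the operation~$*$ is associative, we can interchange or delete two adjacent factors that are in increasing order. After finitely many steps we reach $n_1\geq\cdots\geq n_r$. Applying~$\phi_j$, all connecting maps now vanish for degree reasons, so $\phi_j(x)\cong\bigoplus_i\Sigma^{n_i}L_j$. This is zero if and only if $r=0$, independently of~$j$.
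\end{proof}

\begin{Rec}\label{Rec:valuations}
We need the following classical facts.
\begin{enumerate}[\rm(a)]
\item Let $F\subseteq F'$ be an extension of valued fields of finite transcendence degree, with residue fields $\kappa\subseteq\kappa'$ and value groups $\Gamma\subseteq\Gamma'$. The number
\[
\delta(F'/F):=\trdeg(F'/F)-\trdeg(\kappa'/\kappa)-\dim_{\mathbb Q}(\mathbb Q\otimes\Gamma'/\Gamma)
\]
is non-negative \cite[VI, \S\,10.3]{Bourbaki}. It is clearly additive in towers.
\item Let $O$ be a noetherian local domain with residue field~$\kappa$. If a discrete valuation of $\Frac O$ with residue field $\kappa'$ dominates~$O$, then $1+\trdeg(\kappa'/\kappa)\leq\dim O$. This is Abhyankar's inequality \cite[Theorem~1]{Abhyankar}.
\item A domain essentially of finite type over a field has finite normalization. A normal local domain essentially of finite type over a field has a domain as its completion. See \cite[7.8.3]{EGA}.
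\end{enumerate}
\end{Rec}

The next lemma is a form of Zariski's subspace theorem~\cite{Zariski}. We include the short proof.

\begin{Lem}\label{Lem:subspace}
In the situation of Recollection~\ref{Rec:valuations}\,{\rm(b)}, suppose that equality holds and that $\hat O$ is a domain. Then every sequence in~$O$ whose valuations tend to infinity converges to zero in the adic topology of~$O$.
\end{Lem}

\begin{proof}
Let $V$ be the valuation ring and let $\mathfrak h$ be the kernel of $\hat O\to\hat V$. The valuation of~$\hat V$ dominates $\hat O/\mathfrak h$, and its residue field on $\Frac(\hat O/\mathfrak h)$ is still~$\kappa'$. Abhyankar's inequality gives $\dim\hat O/\mathfrak h\geq\dim O$, so $\mathfrak h=0$. The preimages in~$\hat O$ of the powers of the maximal ideal of~$\hat V$ thus form a decreasing sequence of ideals with zero intersection. By Chevalley's Lemma \cite[Exercise~8.7]{Matsumura}, every power of the maximal ideal of~$\hat O$ contains one of them.
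\end{proof}

Here is the main step. It says that a formal function which is rational along uncountably many subvarieties in general position is algebraic.

\begin{Prop}\label{Prop:Hartogs}
Let $S$ be a normal domain essentially of finite type over a field~$\kk$. Let $\ga\neq0$ be a prime ideal and let $\cP$ be an uncountable set of prime ideals of~$S$ such that:
\begin{enumerate}[\rm(P1)]
\item Every non-zero element of $S$ lies in only countably many $\gp\in\cP$.
\item For all $\gp\in\cP$ we have $\ga\not\subseteq\gp$ and $\ga+\gp\neq S$.
\end{enumerate}
Put $W=V(\ga)\cup\bigcup_{\gp\in\cP}V(\gp)$. Then $\hat S_W$ is a domain containing~$S$, and it is algebraic over~$S$.
\end{Prop}

\begin{proof}
We first claim that for every prime $\gn\supseteq\ga$, the map
\begin{equation}\label{eq:injective}
\hat S_W\to(S_\gn)^\wedge
\end{equation}
to the completed local ring is injective. We have $\hat S_W=\lim_Z\hat S_Z$, where $Z$ runs through the unions of $V(\ga)$ with finitely many~$V(\gp)$. Each $Z$ is connected by~(P2), so the noetherian ring $\hat S_Z$ has connected spectrum. Its local rings at maximal ideals have the same completions as local rings of~$S$, so they are domains by Recollection~\ref{Rec:valuations}\,(c). Hence $\hat S_Z$ is a domain. By Krull's intersection theorem it embeds into its completed local ring~$(S_\gn)^\wedge$. The claim follows, and it shows that $\hat S_W$ is a domain containing~$S$.

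Let $f\in\hat S_W$. Choose $f_n\in S$ with the same image as~$f$ in~$S/\ga^n$. Write $S$ as a localization of a subalgebra $\kk[x_1,\ldots,x_r]$. There is a countable subfield $\kk_0\subseteq\kk$ such that $\kk_0[x_1,\ldots,x_r]$ contains a non-zero element of~$\ga$, and such that each $f_n$ is a quotient of an element of $\kk_0[x_1,\ldots,x_r]$ by another one which is invertible in~$S$. Let $S_0$ be the normalization of $\kk_0[x_1,\ldots,x_r]$ and put $K_0=\Frac S_0$. Then $S_0$ is a countable subring of~$S$, finitely generated over~$\kk_0$. By~(P1) there is $\gp\in\cP$ with $\gp\cap S_0=0$. This gives an embedding
\[
K_0\subseteq L:=\Frac(S/\gp).
\]
Let $\bar f\in S/\gp$ be the component of~$f$ at the ideal $\gp\in\cI(W)$.

By (P2), the image of $\ga$ in $S/\gp$ is a non-zero proper ideal. A component of the exceptional divisor of its normalized blow-up defines a discrete valuation $v\colon L^\times\to\mathbb Z$. It is non-negative on~$S/\gp$ and positive on~$\ga$, and its residue field has transcendence degree $e-1$ over~$\kk$, where $e=\trdeg(L/\kk)$. Note that $v$ is trivial on~$\kk$ and non-trivial on~$K_0$. Comparing images in $S/(\ga^n+\gp)$ gives $v(\bar f-f_n)\geq n$.

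Put $F=K_0(\bar f)\subseteq L$. We claim that $\delta(F/\kk_0)=0$. Choose $t_1\in L^\times$ with $v(t_1)>0$, and units $t_2,\ldots,t_e$ whose residues are algebraically independent over~$\kk$. They form a transcendence basis $\underline t$ of $L$ over~$\kk$. Since $F$ is finitely generated over~$\kk_0$, there is a subfield $\kk_1\subseteq\kk$, finitely generated over~$\kk_0$, such that the compositum $F'=F\cdot\kk_1(\underline t)$ is algebraic over $\kk_1(\underline t)$. Each step of the tower $\kk_0\subseteq\kk_1\subseteq\kk_1(\underline t)\subseteq F'$ has $\delta=0$. So $\delta(F'/\kk_0)=0$, and the claim follows from Recollection~\ref{Rec:valuations}\,(a). For the same reason
\[
\delta(F/K_0)=0\qquad\text{and}\qquad\delta(K_0/\kk_0)=0 .
\]
Now $\bar f$ is the $v$-adic limit of the elements $f_n\in K_0$. So $K_0$ is dense in~$F$, and the two fields have the same value group and the same residue field. The first equality therefore says that $\bar f$ is algebraic over~$K_0$. Choose a non-zero polynomial $P\in S_0[T]$ with $P(\bar f)=0$. We finish by proving $P(f)=0$.

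Let $\gn\subset S$ be the center of~$v$, which contains $\ga+\gp$. Let $O\subseteq S_\gn$ be the localization of~$S_0$ at $\gn\cap S_0$. It contains the $f_n$, hence also the elements $g_n=P(f_n)$, and $v(g_n)=v(P(f_n)-P(\bar f))\geq n$. Let $\kappa$ be the residue field of~$O$ and let $\kappa'$ be that of $v$ on~$K_0$. From $\delta(K_0/\kk_0)=0$ we get
\[
1+\trdeg(\kappa'/\kappa)=\trdeg(K_0/\kk_0)-\trdeg(\kappa/\kk_0)=\dim O .
\]
Since $O$ is normal, $\hat O$ is a domain and Lemma~\ref{Lem:subspace} applies. So $g_n$ tends to zero in~$O$, and hence in~$(S_\gn)^\wedge$. On the other hand $\ga\subseteq\gn$, so $g_n$ tends to the image of $P(f)$ in $(S_\gn)^\wedge$. By injectivity of~\eqref{eq:injective} we get $P(f)=0$.
\end{proof}

We also need transcendental formal curves. Their existence is known from Matsumura's computation of the dimension of formal fibers~\cite{Matsumura88}.

\begin{Lem}\label{Lem:curve}
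Let $O$ be a local domain of dimension $h\geq1$, essentially of finite type over a field~$\kk$. Then $\hat O$ has a prime ideal $\gc$ with $\dim\hat O/\gc=1$ and $\gc\cap O=0$.
\end{Lem}

\begin{proof}
Lifting a transcendence basis of the residue field, we may enlarge $\kk$ inside~$O$ so that the residue field is finite over~$\kk$. Then $\trdeg(\Frac O/\kk)=h$. A system of parameters $z_1,\ldots,z_h$ of~$O$ gives a finite extension $\kk[[\underline z]]\subseteq\hat O$, and $O$ is algebraic over $\kk[\underline z]$. Since $\kk((t))$ has infinite transcendence degree over~$\kk$, we can choose algebraically independent series $u_1=t,u_2,\ldots,u_h$ in $t\,\kk[[t]]$. Let $\gc$ be a prime of $\hat O$ lying over the kernel of the surjection $\kk[[\underline z]]\to\kk[[t]]$ that sends $z_i$ to~$u_i$. Then $\dim\hat O/\gc=1$ and $\gc\cap\kk[\underline z]=0$. As $O$ is a domain algebraic over $\kk[\underline z]$, we get $\gc\cap O=0$.
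\end{proof}

\begin{Thm}\label{Thm:uncountable}
Let $R$ be essentially of finite type over a field. If $Y$ is anchored but not of countable type, then $\hTY$ contains a dualizable object which is not in $\thick(\hu_Y)$.
\end{Thm}

\begin{proof}
\emph{Step 1: An uncountable family of subvarieties.}
Choose a prime $\gq$ maximal among those for which $Y\cap V(\gq)$ is not of countable type. Then $\gq\notin Y$, and $Y\cap V(\gq)$ has uncountably many minimal elements. For $g\notin\gq$, the subset $Y\cap V(\gq+(g))$ is of countable type by maximality of~$\gq$. So $g$ lies in only countably many of these minimal elements.

Let $S$ be the normalization of~$R/\gq$, which is finite over~$R$. Let $\cP$ consist of one prime of~$S$ above each minimal element of $Y\cap V(\gq)$. These primes are non-zero. Condition (P1) holds, because every non-zero element of~$S$ divides a non-zero element of~$R/\gq$.

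Let $V(J)$ be an anchor for~$Y$. Then $JS\neq0$. A maximal ideal of~$S$ containing some $\gp\in\cP$ lies over a closed point of~$Y$. It therefore contains one of the finitely many minimal primes of~$JS$. After shrinking~$\cP$ to an uncountable subset, there is one such minimal prime~$\ga$ with $\ga+\gp\neq S$ for all $\gp\in\cP$. By~(P1) we may also assume that no $\gp\in\cP$ contains~$\ga$. We are now in the situation of Proposition~\ref{Prop:Hartogs}, and the subset $W$ defined there maps into~$Y$.

\smallskip
\emph{Step 2: A dualizable formal curve.}
Choose $\gp\in\cP$ and a maximal ideal $\gn\supseteq\ga+\gp$ of~$S$. Since $0\subsetneq\gp\subsetneq\gn$, the completed local ring $B=(S_\gn)^\wedge$ is a domain of dimension at least two. By Lemma~\ref{Lem:curve} it has a prime $\gc$ with $\dim B/\gc=1$ and $\gc\cap S=0$.

Let $\gm\in Y$ be the closed point below~$\gn$ and put $C=(R_\gm)^\wedge$. The ring $C\otimes_RS$ is the product of the completions of~$S$ at the maximal ideals above~$\gm$. In particular $B$ is finite over~$C$. Let $\gc_0$ be the preimage of~$\gc$ in~$C$. Then $\dim C/\gc_0=1$, and $\gc_0$ lies over $\gq\notin Y$. Let $t$ be a Koszul complex over~$C$ on generators of~$\gc_0$, viewed as an object of~$\cT$.

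For $c\in\cT^c_Y$, the complex $c\otimes t$ is perfect over~$C$. Its support is contained in $V(\gc_0)$ and does not contain~$\gc_0$, so it is supported at the closed point of~$\Spec(C)$. It is thus perfect over~$R$, by Propositions~\ref{Prop:Koszul} and~\ref{Prop:noeth} for the subset~$\{\gm\}$. By Lemma~\ref{Lem:dualizable}, the object $d=\hat t_Y$ is dualizable in~$\hTY$.

\smallskip
\emph{Step 3: This object is not built from the unit.}
Let $\cK=\thick(\hu_W)\subseteq\Der(S)^\wedge_W$. The object $\ee_W$ is the filtered homotopy colimit of the $\ee_Z$ over closed subsets $Z\subseteq W$. So $\hu_W$ is the homotopy limit of the $\hu_Z$, and $\hu_Z\cong\hat S_Z$ is concentrated in degree zero because $S$ is noetherian. It follows that $\rmH_i(\hu_W)=0$ for $i>0$ and that $\rmH_0(\hu_W)=\lim_Z\hat S_Z$. In other words,
\[
\Hom(\hu_W,\Sigma^i\hu_W)=0\text{ for }i<0\qquad\text{and}\qquad A:=\End(\hu_W)\cong\hat S_W .
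\]
Completion along $\{\gn\}$, followed by the inverse of the equivalence in Proposition~\ref{Prop:Koszul}, is an $S$-linear tt-functor $\psi\colon\cK\to\Dperf(B)$. Put $L_1=\Frac B$ and $L_2=\Frac(B/\gc)$, and let $\phi_j\colon\cK\to\Der(L_j)$ be $\psi$ followed by extension of scalars. The induced maps $A\to L_j$ are injective on~$S$. By Proposition~\ref{Prop:Hartogs}, $A$ is a domain algebraic over~$S$, so every non-zero ideal of~$A$ meets~$S$ non-trivially. The maps $A\to L_j$ are therefore injective. By Lemma~\ref{Lem:simple}, the functors $\phi_1$ and~$\phi_2$ have the same kernel.

Suppose that $d\in\thick(\hu_Y)$. Then its image $x=(S\otimes t)^\wedge_W$ under the tt-functor of Notation~\ref{Not:base-change} lies in~$\cK$. Since $C$ is flat over~$R$, the complex $S\otimes t$ is the product of the complexes obtained from~$t$ by extending scalars from~$C$ to the factors of $C\otimes_RS$. Completion along $\{\gn\}$ preserves the factor indexed by~$\gn$ and kills the others. Hence $\psi(x)\cong B\otimes_Ct$ is a Koszul complex over~$B$ with support $V(\gc_0B)$. This support contains~$\gc$. It has dimension one, so it does not contain the generic point. Thus $\phi_1(x)=0$ and $\phi_2(x)\neq0$, a contradiction.
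\end{proof}

\section{Main results}\label{sec:main}

We return to a commutative ring $R$ and a Thomason subset $Y\subseteq\Spec(R)$, and collect the results of the previous sections.

\begin{Thm}\label{Thm:generation}
Suppose that $Y$ is of countable type, or that $R$ is essentially of finite type over a field. Then $(\Der(R)^\wedge_Y)^d=\thick(\hu_Y)$ if and only if $Y$ is anchored and of countable type.
\end{Thm}

\begin{proof}
The condition is sufficient by Corollary~\ref{Cor:anchored}. Conversely, suppose that the unit generates. Then $Y$ is anchored by Proposition~\ref{Prop:no-anchor}. It is of countable type, either by hypothesis or by Theorem~\ref{Thm:uncountable}.
\end{proof}

\begin{Thm}\label{Thm:main}
Under the hypothesis of Theorem~\ref{Thm:generation}, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item The subset $Y$ is anchored, of countable type and Koszul-complete.
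\item There is a tt-equivalence $(\Der(R)^\wedge_Y)^d\cong\Dperf(\hat R_Y)$ making~\eqref{eq:diagram} commute.
\item The subset $Y$ is anchored and of countable type, and there is an isomorphism of ring objects $\hu_Y\cong\hat R_Y$ in~$\Der(R)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Proposition~\ref{Prop:Koszul} gives (i)$\Leftrightarrow$(iii). Together with Corollary~\ref{Cor:anchored} it gives (i)$\Rightarrow$(ii).

Assume (ii). Since $\Dperf(\hat R_Y)$ is generated by its unit, so is $(\hTY)^d$. By Theorem~\ref{Thm:generation}, the subset $Y$ is anchored and of countable type. Let $c=\kos(\underline s)$ with $V(\underline s)\subseteq Y$. As $c$ is $Y$-complete, the completion functor is bijective on $\Hom(\Sigma^i\unit,c)$ for all~$i$. By commutativity of~\eqref{eq:diagram}, so is the functor $\hat R_Y\otimes-$. This says that $\rmH_i(c)\to\rmH_i(\hat R_Y\otimes c)$ is bijective, which proves~(i).
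\end{proof}

\begin{Cor}\label{Cor:noeth}
Let $R$ be noetherian. Suppose that $Y$ is of countable type, or that $R$ is essentially of finite type over a field. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item The subset $Y$ is anchored and of countable type.
\item There is a tt-equivalence making~\eqref{eq:diagram} commute.
\item We have $(\Der(R)^\wedge_Y)^d=\thick(\hu_Y)$.
\end{enumerate}
\end{Cor}

\begin{proof}
Combine Theorems~\ref{Thm:generation} and~\ref{Thm:main} with Proposition~\ref{Prop:noeth}.
\end{proof}

\begin{Cor}\label{Cor:Jacobson}
Let $R$ be a finitely generated algebra over $\mathbb Z$ or over a field, and let $Y$ be any Thomason subset. There is a tt-equivalence making~\eqref{eq:diagram} commute if and only if $Y$ is closed.
\end{Cor}

\begin{proof}
Corollary~\ref{Cor:noeth} applies, since over $\mathbb Z$ the spectrum is countable. As $R$ is a Jacobson ring, the closed points of~$Y$ are dense in~$Y$. So an anchor must equal~$Y$.
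\end{proof}

\begin{Exa}\label{Exa:plane}
Local rings behave differently. Let $R=\kk[x,y]_{(x,y)}$ and let $Y$ be the complement of the generic point. This subset is anchored and not closed. It is of countable type exactly when $\kk$ is countable.

In characteristic zero, the $R$-module $M=\kk[[x,y]]/(y-e^x+1)$ is a dualizable object of~$\hTY$, as in Step~2 of the proof of Theorem~\ref{Thm:uncountable}. For $\kk=\bar{\mathbb Q}$ it comes from a perfect complex over~$\hat R_Y$, by Corollary~\ref{Cor:noeth}. For $\kk=\mathbb C$, Step~3 shows that it does not lie in $\thick(\hu_Y)$. Since $M$ satisfies condition~(iii) of Theorem~\ref{Thm:bounded}, that theorem also fails without countability.
\end{Exa}

We end by showing that Theorem~\ref{Thm:generation} does not hold verbatim for all pairs~$(R,Y)$. The next lemma also extends its positive half to many subsets that are not of countable type.

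\begin{Lem}\label{Lem:shrink}
Let $Y_0\subseteq Y$ be Thomason subsets such that every object of $\cT^c_Y$ is $Y_0$-complete. Then $(\hTY)^d\subseteq(\cT^\wedge_{Y_0})^d$ and $\hu_Y\cong\hu_{Y_0}$. If moreover $Y_0$ is anchored and of countable type, then $(\hTY)^d=\thick(\hu_Y)$.
\end{Lem}

\begin{proof}
Let $d\in(\hTY)^d$ and $c\in\cT^c_Y$. By Lemma~\ref{Lem:dualizable} we have $c\otimes d\in\cT^c_Y$, so $c\otimes[\ff_{Y_0},d]\cong[\ff_{Y_0},c\otimes d]=0$. Thus $[\ff_{Y_0},d]$ lies in $\cT_Y^\perp$. It is also $Y$-complete, hence zero. So $d$ is $Y_0$-complete, and it is dualizable in $\cT^\wedge_{Y_0}$ by Lemma~\ref{Lem:dualizable}. For $d=\hu_Y$ this gives $\hu_Y\cong(\hu_Y)^\wedge_{Y_0}\cong\hu_{Y_0}$. The last assertion follows from Corollary~\ref{Cor:anchored}.
\end{proof}

\begin{Exa}\label{Exa:complete}
Let $(R,\gm)$ be a complete noetherian local ring. Lemma~\ref{Lem:shrink} with $Y_0=\{\gm\}$ gives $(\hTY)^d=\Dperf(R)$ for every non-empty~$Y$, of countable type or not. Now the spectra of $\mathbb C[[x,y]]$ and of $\mathbb C[x,y]_{(x,y)}$ are homeomorphic, since each consists of a generic point, a closed point and continuum many points of height one. For the complement~$Y$ of the generic point, the unit generates $(\hTY)^d$ over the first ring. It does not over the second, by Example~\ref{Exa:plane}. So in general the answer does not depend only on the pair of spaces $Y\subseteq\Spec(R)$.
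\end{Exa}

\begin{Exa}\label{Exa:boolean}
Let $R=\prod_{\mathbb N}\mathbb F_2$, whose prime ideals correspond to the ultrafilters on~$\mathbb N$. Let $Y$ be the complement of a non-principal ultrafilter~$\mathscr U$. This Thomason subset is not anchored, since all its points are closed and it is not closed.

Let $Y_0=\mathbb N\subseteq Y$ be the set of principal ultrafilters. The module $R$ is a product of $Y_0$-complete modules, so Lemma~\ref{Lem:shrink} shows that every $d\in(\hTY)^d$ is dualizable in~$\cT^\wedge_{Y_0}$. For $U\notin\mathscr U$, the summand $\prod_U\mathbb F_2$ of~$R$ lies in $\cT^c_Y$, so its tensor product with~$d$ is perfect. Hence the total dimension and the range of degrees of $\rmH_*(d(n))$ are bounded for $n\in U$. Every infinite subset of~$\mathbb N$ has an infinite subset not in~$\mathscr U$, so they are bounded on all of~$\mathbb N$. The rings $R/I$ with $I\in\cI(Y_0)$ are finite products of copies of~$\mathbb F_2$, and Theorem~\ref{Thm:bounded} for~$Y_0$ shows that $d$ lies in $\thick(\hu_{Y_0})=\Dperf(R)$. Thus the unit generates $(\hTY)^d$ although $Y$ is not anchored.
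\end{Exa}

\begin{Rem}
Two candidates for the small objects of a tt-completion are proposed in \cite[Remark~5.4]{BS}, namely $(\hTY)^d$ and the thick subcategory generated by the image of~$\cT^c$. They are known to differ in $K(1)$-local homotopy theory, by an example of Hovey and Strickland discussed in \cite[\S\,1.2]{MS}. For the derived category of a countable ring, or of a ring essentially of finite type over a field, Theorem~\ref{Thm:generation} lists all the Thomason subsets along which they agree. For other rings, such a list has to take into account the completeness of~$R$ itself, as Example~\ref{Exa:complete} shows. We leave that problem open.
\end{Rem}

\end{document}
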